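\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}_{\mathcal{H}}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\En}{\mathrm{E}_\mu}
\newcommand{\Cc}{\mathrm{C}_0^\infty(\R^{n+1})}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dec}[1]{(\mathrm{D}_{#1})}
\newcommand{\step}[2]{\par\medskip\noindent\textit{\textbf{Step #1:} #2}}

\title[Degenerate Parabolic Riesz Transforms]{A Short Proof of the Boundedness of Degenerate Parabolic Riesz Transforms}
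\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baadi's theorem on the boundedness, for $p\le 2$, of the Riesz transform of a parabolic operator with measurable complex coefficients and an $A_2$ degeneracy. The half-order time derivative is estimated in $\rL^1$, where its non-local tail causes no difficulty. One Calder\'on--Zygmund decomposition on ordinary parabolic cubes then reaches every admissible exponent directly from $\rL^2$. The proof also shows that the reverse H\"older condition is necessary for complex coefficients. For real coefficients and $RH_\infty$ weights, it gives the weak-type $(1,1)$ bound for the whole transform, which had been left open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\omega=\omega(x)$ be a weight in $A_2(\R^n)$, and let $A=A(x,t)$ be a measurable complex matrix function on $\R^n\times\R$ such that $\omega^{-1}A$ is bounded and uniformly accretive. This paper concerns the operator
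\[
\cH:=\partial_t-\omega^{-1}\mathrm{div}_x(A\nabla_x)
\]
and its Riesz transform $\cR:=(\nabla_x\cH^{-1/2},D_t^{1/2}\cH^{-1/2})$.

For $1\le p<\infty$, put $\mathrm{d}\mu_p:=\omega^{p/2}(x)\dd x\dd t$. The resolvents $\cE_\lambda:=(1+\lambda^2\cH)^{-1}$, $\lambda>0$, are contractions on $\rL^2_{\mu_2}$. Following \cite{Baa26}, let
\[
p_-(\cH):=\inf\bigl\{p\in(1,\infty):\ (\cE_\lambda)_{\lambda>0}\text{ is uniformly bounded on }\rL^p_{\mu_p},\ \mu_{p'}\text{ is locally finite}\bigr\}.
\]
We prove the following statement, whose terms are defined in Sections~\ref{s2} and~\ref{s3}.

\begin{thm}\label{thm:main}
Let $n\ge1$, $\omega\in A_2(\R^n)$ and $2_\star:=2-\frac4{n+4}$.
\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=2pt]
\item\label{P1} \textbf{Range of exponents:} The number $p_-(\cH)\ge1$ is at most a constant smaller than $2$ that depends only on $[\omega]_{A_2}$ and $n$. If $q\in(2_\star,2)$ and $\omega\in RH_{q'/2}$, then $p_-(\cH)<q$. If $\omega\in RH_{1+2/n}$, then $p_-(\cH)\le2_\star$.
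\item\label{P2} \textbf{Boundedness:} The operator $\cR$ has a bounded extension to $\rL^p_{\mu_p}$ whenever $p_-(\cH)<p\le2$.
\item\label{P3} \textbf{Real coefficients:} Suppose that $A$ is real. For all $q\in(1,2]$,
\begin{equation}\label{eq:equiv}
p_-(\cH)<q\quad\Longleftrightarrow\quad\omega\in RH_{q'/2}.
\end{equation}
Thus $p_-(\cH)=1$ exactly when $\omega\in RH_\star:=\bigcap_{1\le s<\infty}RH_s$. If $\omega\in RH_\infty\subsetneq RH_\star$, then $p_-(\cH)=1$ and $\omega^{1/2}\cR$ has a bounded extension from $\rL^1_{\mu_1}$ to $\rL^{1,\infty}(\R^{n+1})$.
\end{enumerate}
The implication from left to right in \eqref{eq:equiv} also holds for complex $A$.
\end{thm}

This is Baadi's theorem \cite[Theorem~1.1]{Baa26} with two additions. One is the last sentence. The other is the weak-type $(1,1)$ bound for the time component of $\cR$, which is listed as open in \cite[Section~8]{Baa26}, even for $\omega=1$.

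Sections~\ref{s2} and~\ref{s3} contain two elementary lemmas on the energy space and one energy estimate. Points~\ref{P1}, \ref{P2} and~\ref{P3} are proved in Sections~\ref{s4}, \ref{s5} and~\ref{s6}. Besides textbook facts, we use the $\rL^2$-theory of Ataei, Egert and Nystr\"om (Theorem~\ref{thm:Kato}) and, for real coefficients only, the Gaussian upper bound of Ataei and Nystr\"om (Theorem~\ref{thm:Gauss}). Both are also taken as known in \cite{Baa26}.

The simplification lies in the treatment of $D_t^{1/2}$. Its kernel decays like $|t|^{-3/2}$, which is too slow for the usual extrapolation criteria. These compare an $\rL^2$ norm on a parabolic annulus with the volume of the whole annulus. But $D_t^{1/2}$ does not spread supports in $x$, and $|t|^{-3/2}$ is integrable at infinity. So a function that decays exponentially in the energy norm has its full parabolic gradient in $\rL^1$ (Lemma~\ref{lem:tail}). An $\rL^1$ bound is all one needs for the bad part of a Calder\'on--Zygmund decomposition, even when the decomposition is made in $\rL^p$ with $p>1$. We therefore never need to know that $\lambda D_t^{1/2}\cE_\lambda$ is bounded on $\rL^p$ for any $p\ne2$.

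We turn to earlier work. The case $p=2$ is due to \cite{AEN20} for $\omega=1$ and to \cite{AEN25} in general. For $p<2$ and $\omega=1$, the theorem is due to Baadi, Egert and Kosmala \cite{BEK26}. They exploit the different decay in $x$ and $t$ through $\rL^p$ off-diagonal estimates on annuli stretched in time. They then prove a two-scale extrapolation theorem and run two iterations in $p$, one for the gradient of the resolvent and one for $\cR$. The proof in \cite{Baa26} follows that scheme and adds the Hardy--Littlewood--Sobolev inequalities of \cite{AB25} and two-sided Gaussian bounds. We use no result of \cite{AB25,Baa26,BEK26}, but we keep the idea from \cite{Baa26} of treating $\omega^{1/2}$ as a multiplier.

The other ingredients are classical. Estimating the bad part in $\rL^1$ after subtracting an approximation of the identity is the method of Duong and McIntosh \cite{DM99}. Coulhon and Duong \cite{CD99} derived such $\rL^1$ bounds for Riesz transforms from weighted $\rL^2$ bounds. Our treatment of the good part is that of \cite{BK03,HM03,Aus07}, with approximating operators as in \cite{AE23,BEK26}. Bounds in $\rL^1$ are also used to obtain a limited range of exponents in the theory of adapted Hardy spaces \cite{BZ08}. Further borrowings are indicated where they occur.

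\subsubsection*{\textbf{Notation:}}
\begin{enumerate}[label=$\blacklozenge$,leftmargin=*,itemsep=1pt]
\item We write $d:=n+2$ and $\gamma_{p,q}:=d(\frac1q-\frac1p)$, and $p'$ is the H\"older conjugate of $p$. Note that $p>2_\star$ if and only if $1+\gamma_{p,2}>0$, and that $(2_\star)'/2=1+2/n$.
\item \textbf{All norms $\|\cdot\|_p$ carry the weight:}
\[
\|u\|_p:=\|\omega^{1/2}u\|_{\rL^p(\R^{n+1})},\qquad 1\le p\le\infty.
\]
For finite $p$ this is the norm of $\rL^p_{\mu_p}$. We set $\mu:=\mu_2$ and $\langle u,v\rangle:=\iint u\cdot\overline v\dd\mu$, while $|F|$ is the Lebesgue measure of $F$. Thus $|\langle u,v\rangle|\le\|u\|_p\|v\|_{p'}$, and $\|\one_Fu\|_p\le|F|^{1/p-1/2}\|\one_Fu\|_2$ for $p\le2$. The Riesz--Thorin and Marcinkiewicz theorems apply after conjugation by $\omega^{1/2}$.
\item A \emph{cube} of radius $r$ in $\R^{n+1}$ is a set $\Delta=\Delta_r(x,t):=Q_r(x)\times(t-r^2,t+r^2)$, where $Q_r(x):=x+(-r,r)^n$. We put $a\Delta:=\Delta_{ar}(x,t)$, $\Delta_0(x,t):=\emptyset$ and
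\[
\rho_\Delta(y,s):=\bigl(r^{-2}|y-x|^2+r^{-4}|s-t|^2\bigr)^{1/2}.
\]
Then $\rho_\Delta\le\sqrt{n+1}$ on $\Delta$, and $\rho_\Delta\ge a$ outside $a\Delta$ for $a\ge1$.
\item The \emph{grid} of radius $r$ is the family $(\Delta^k)_{k\in\Z^{n+1}}$ of translates of $(0,2r)^n\times(0,2r^2)$ by $(2r\Z)^n\times2r^2\Z$. The grids with $r\in2^{\Z}$ are nested, and their cubes are called dyadic.
\item Constants implicit in $\lesssim$ never depend on the functions, cubes or scales involved.
\end{enumerate}

\section{Preliminaries on the weight and the energy space}\label{s2}

\subsection{Weights}

Let $\omega_Q$ denote the mean of $\omega$ over a cube $Q\subset\R^n$. We assume throughout that $[\omega]_{A_2}:=\sup_Q\omega_Q(\omega^{-1})_Q<\infty$. For $1\le s\le\infty$, we write $\omega\in RH_s$ if $((\omega^s)_Q)^{1/s}\lesssim\omega_Q$ for all $Q$, with the essential supremum on the left when $s=\infty$. For $1\le p\le2$, the condition $\omega\in RH_{p'/2}$ therefore says precisely that
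\begin{equation}\label{eq:RH}
\|\one_\Delta\|_{p'}\lesssim r^{\gamma_{p,2}}\|\one_\Delta\|_2\qquad\text{for all $r>0$ and all cubes $\Delta$ of radius $r$.}
\end{equation}

We use three standard facts \cite{Gra14}. The classes $RH_s$ decrease as $s$ increases. If $\omega\in RH_s$ with $1<s<\infty$, then $\omega\in RH_{\tilde s}$ for some $\tilde s>s$ (Gehring's lemma). Finally, $\omega\in RH_{1+\varepsilon}$ for some $\varepsilon=\varepsilon([\omega]_{A_2},n)>0$. The inclusion $RH_\infty\subset RH_\star$ is known to be strict, an example being $\max\{\ln(1/|x|),1\}$; see \cite[Section~4]{CN95}.

By the Cauchy--Schwarz inequality, any set $F\subset Q$ of positive measure satisfies
\begin{equation}\label{eq:doubling}
\omega(Q)\le[\omega]_{A_2}\,(|Q|/|F|)^2\,\omega(F).
\end{equation}
Hence $\mu(a\Delta)\lesssim a^{2n+2}\mu(\Delta)$ for $a\ge1$. Summing over annuli gives, for each $\delta>0$,
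\begin{equation}\label{eq:exp}
\|e^{-\delta\rho_\Delta}\|_2\lesssim\|\one_\Delta\|_2=\mu(\Delta)^{1/2}.
\end{equation}

\subsection{The energy space}

Let $D_t^{1/2}$ and $H_t$ be the Fourier multipliers in $t$ with symbols $|\tau|^{1/2}$ and $i\operatorname{sgn}\tau$, and let $\D:=(\nabla_x,D_t^{1/2})$. The Hilbert space $\En$ consists of all $u\in\rL^2_\mu$ with
\[
\|u\|_{\En}^2:=\|u\|_2^2+\|\D u\|_2^2<\infty.
\]
Test functions are dense in it \cite[Lemma~3.3]{AEN25}. If $\eta$ is bounded and Lipschitz on $\R^{n+1}$, then
\begin{equation}\label{eq:mult}
\|\eta u\|_{\En}\lesssim\|\eta\|_{\mathrm{W}^{1,\infty}(\R^{n+1})}\|u\|_{\En}.
\end{equation}
This follows from the product rule and, for fixed $x$, interpolation between $\rL^2(\R)$ and $\mathrm H^1(\R)$. We also recall that, away from the diagonal, the kernel of $D_t^{1/2}$ is a constant multiple of $|t-s|^{-3/2}$.

The next lemma is the only place where we have to estimate that kernel. Here $|z|$ is the Euclidean norm of $z\in\R^{n+1}$.

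\begin{lem}[Integrability of the parabolic gradient]\label{lem:tail}
Let $\delta>0$, and suppose that $u$ and $e^{\delta|\cdot|}u$ belong to $\En$. Then, for all $R\ge0$,
\[
\|\one_{\Delta_R(0)^c}\D u\|_1\le\frac{C(n,\delta)}{1+R}\,\|e^{\delta|\cdot|}u\|_{\En}.
\]
\end{lem}

\begin{proof}
First let $v\in\En$ vanish outside a cube $\Delta_1(z)$, $z=(x_0,t_0)$, and let $R\ge2$. Outside $\Delta_R(z)$ we have $\nabla_xv=0$, and also $D_t^{1/2}v(x,t)=0$ unless $x\in Q_1(x_0)$. In the latter case $|t-t_0|\ge R^2$, and
\[
|D_t^{1/2}v(x,t)|\lesssim|t-t_0|^{-3/2}\int_\R|v(x,s)|\dd s.
\]
Multiplying by $\omega^{1/2}(x)$ and integrating, we get $\|\one_{\Delta_R(z)^c}\D v\|_1\lesssim R^{-1}\|v\|_1\lesssim R^{-1}\|v\|_2$. Since also $\|\one_{\Delta_2(z)}\D v\|_1\lesssim\|\D v\|_2$, it follows that
\begin{equation}\label{eq:piece}
\|\one_{\Delta_R(z)^c}\D v\|_1\lesssim(1+R)^{-1}\|v\|_{\En}\qquad\text{for all }R\ge0.
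\end{equation}

Now take a smooth partition of unity $\eta_k=\eta(\cdot-k)$, $k\in\Z^{n+1}$, with $\eta$ supported in $\Delta_1(0)$. Applying \eqref{eq:mult} to the multiplier $\eta_ke^{-\delta|\cdot|}$ gives
\[
\|\eta_ku\|_{\En}\lesssim e^{-\delta|k|}\|e^{\delta|\cdot|}u\|_{\En}.
\]
In particular $u=\sum_k\eta_ku$ in $\En$. With $R_k:=\max(R-|k|,0)$, we have $\Delta_{R_k}(k)\subset\Delta_R(0)$ and $1+R\le(1+|k|)(1+R_k)$. So \eqref{eq:piece} yields
\[
\|\one_{\Delta_R(0)^c}\D u\|_1\lesssim\sum_k\frac{\|\eta_ku\|_{\En}}{1+R_k}\lesssim\frac{\|e^{\delta|\cdot|}u\|_{\En}}{1+R}\sum_k(1+|k|)e^{-\delta|k|}.\qedhere
\]
\end{proof}

Because $p_-(\cH)$ is an infimum, we only need a Sobolev embedding below the critical exponent. A telescoping sum of averages proves it.

\begin{lem}[Subcritical embedding]\label{lem:Sob}
If $p\in(2_\star,2]$ and $\omega\in RH_{p'/2}$, then $\|u\|_{p'}\lesssim\|u\|_{\En}$ for all $u\in\En$. The constant depends only on $n$, $p$, $[\omega]_{A_2}$ and the constant in \eqref{eq:RH}.
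\end{lem}

\begin{proof}
By density we may assume $u\in\Cc$. Let $P_ru(z)$ be the Lebesgue mean of $u$ over $\Delta_r(z)$. Thus $P_r=P_r^xP_r^t$ is the product of a mean in $x$ and a mean in $t$. On a cube $\Delta$ of radius $r$, the Cauchy--Schwarz inequality and the $A_2$ condition give
\[
|P_ru|\lesssim r^{-d}\Bigl(\iint_{2\Delta}\omega^{-1}\dd x\dd t\Bigr)^{1/2}\|\one_{2\Delta}u\|_2\lesssim\frac{\|\one_{2\Delta}u\|_2}{\|\one_\Delta\|_2}.
\]
By \eqref{eq:RH}, $\|\one_\Delta P_ru\|_{p'}\lesssim r^{\gamma_{p,2}}\|\one_{2\Delta}u\|_2$. As $p'\ge2$, summation over the grid of radius $r$ gives
\begin{equation}\label{eq:Pr}
\|P_ru\|_{p'}\lesssim r^{\gamma_{p,2}}\|u\|_2.
\end{equation}
The same computation in $\R^n$ with $p=2$ shows that the $P_r^x$ are uniformly bounded on $\rL^2_\mu$. Moreover $|u-P_r^xu|\lesssim r\int_0^1P^x_{\theta r}|\nabla_xu|\dd\theta$, and the symbol $1-\sin(r^2\tau)/(r^2\tau)$ of $1-P_r^t$ is $O(r|\tau|^{1/2})$. Therefore
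\begin{equation}\label{eq:1-Pr}
\|u-P_ru\|_2\le\|u-P_r^xu\|_2+\|P_r^x(u-P_r^tu)\|_2\lesssim r\|\D u\|_2.
\end{equation}
Since $P_{r/2}-P_r=P_{r/2}(1-P_r)-P_r(1-P_{r/2})$, the bounds \eqref{eq:Pr} and \eqref{eq:1-Pr} imply
\[
\|(P_{r/2}-P_r)u\|_{p'}\lesssim r^{1+\gamma_{p,2}}\|\D u\|_2.
\]
The exponent is positive, and $P_ru\to u$ pointwise as $r\to0$. Sum over $r=2^{-j}$, $j\ge0$, and add \eqref{eq:Pr} with $r=1$.
\end{proof}

\section{The operator \texorpdfstring{$\cH$}{H}: \texorpdfstring{$\rL^2$}{L2}-theory and exponential weights}\label{s3}

\subsection{The operator and its Riesz transform}

We assume that, for some $0<\nu\le M$, the matrix $A_0:=\omega^{-1}A$ satisfies $|A_0\xi|\le M|\xi|$ and $\operatorname{Re}(A_0\xi\cdot\overline\xi)\ge\nu|\xi|^2$ almost everywhere, for all $\xi\in\mathbb C^n$. The operator $\cH$ in $\rL^2_\mu$ is defined by requiring that $1+\cH$ be associated with the form
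\[
\mathfrak b(u,v):=\langle u,v\rangle+\langle H_tD_t^{1/2}u,D_t^{1/2}v\rangle+\langle A_0\nabla_xu,\nabla_xv\rangle,\qquad u,v\in\En.
\]
The middle term equals $\langle\partial_tu,v\rangle$ if $\partial_tu\in\rL^2_\mu$, and $-\langle u,\partial_tv\rangle$ if $\partial_tv\in\rL^2_\mu$.

\begin{thm}[{\cite[Theorem~1.1]{AEN25}}]\label{thm:Kato}
The operator $\cH$ is maximal accretive in $\rL^2_\mu$. Its square root has domain $\En$, and $\|\cH^{1/2}u\|_2\simeq\|\D u\|_2$ for all $u\in\En$.
\end{thm}

It follows that $\cH$ and $\cH^{1/2}$ are injective with dense range, and that $\cR=\D\cH^{-1/2}$ extends boundedly to $\rL^2_\mu$. For an integer $N\ge1$, apply $\cR$ to the Calder\'on reproducing formula \cite[Theorem~5.2.6]{Haa06} for the function $\zeta^{1/2}(1+\zeta)^{-N-1}$. This gives a constant $c_N>0$ such that
\begin{equation}\label{eq:Calderon}
\cR f=c_N\lim_{\varepsilon\to0}\int_\varepsilon^{1/\varepsilon}\D\cE_\lambda^{N+1}f\dd\lambda\quad\text{in }\rL^2_\mu,\qquad f\in\rL^2_\mu.
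\end{equation}

Translations and the dilations $(x,t)\mapsto(\lambda x,\lambda^2t)$ preserve $M$, $\nu$, $[\omega]_{A_2}$ and the reverse H\"older constants. An estimate for $\cE_\lambda$ that depends on $A$ and $\omega$ only through these numbers can thus be reduced to $\lambda=1$. We call this \emph{rescaling}.

\subsection{Estimates with exponential weights}

We combine Davies' exponential perturbation \cite{Dav87} with Kaplan's hidden coercivity \cite{Kap66}. The exponential weight stays inside $\D$, so no commutator with $D_t^{1/2}$ appears.

\begin{prop}\label{prop:Davies}
There is $\delta_0=\delta_0(M,\nu)\in(0,1)$ with the following property. Let $p\in(2_\star,2]$ and $\omega\in RH_{p'/2}$, which is no restriction if $p=2$. Let $\Delta$ be a cube of radius $r$, $0<\lambda\le r$ and $0\le\delta\le\delta_0$. If $g\in\rL^2_\mu$ and $\|e^{\delta\rho_\Delta}g\|_p<\infty$, then $e^{\delta\rho_\Delta}\cE_\lambda g\in\En$ and
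\[
\|e^{\delta\rho_\Delta}\cE_\lambda g\|_2+\lambda\|\D(e^{\delta\rho_\Delta}\cE_\lambda g)\|_2\lesssim\lambda^{\gamma_{p,2}}\|e^{\delta\rho_\Delta}g\|_p.
\]
\end{prop}

\begin{proof}
Rescale to $\lambda=1\le r$. For $j\ge1$, the function $\phi:=\min(\delta\rho_\Delta,j)$ is bounded and $\delta$-Lipschitz on $\R^{n+1}$. For $v,h\in\En$,
\begin{align*}
\mathfrak b(e^{-\phi}v,e^\phi h)-\mathfrak b(v,h)={}&-\langle v\,\partial_t\phi,h\rangle+\langle A_0\nabla_xv,h\nabla_x\phi\rangle\\
&-\langle vA_0\nabla_x\phi,\nabla_xh+h\nabla_x\phi\rangle.
\end{align*}
For test functions this is the product rule, and the general case follows by density and \eqref{eq:mult}. The right-hand side has modulus at most $(1+3M)\delta\|v\|_{\En}\|h\|_{\En}$.

Take $v:=e^\phi\cE_1g$ and $h:=(1+\kappa H_t)v$, where $\kappa:=\nu/(M+1)<1$. Since $H_t$ is a skew-adjoint isometry that commutes with $\D$, we have $\|h\|_{\En}\le2\|v\|_{\En}$ and
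\[
\operatorname{Re}\mathfrak b(v,h)\ge\|v\|_2^2+\kappa\|D_t^{1/2}v\|_2^2+(\nu-\kappa M)\|\nabla_xv\|_2^2\ge\kappa\|v\|_{\En}^2.
\]
Also $\mathfrak b(e^{-\phi}v,e^\phi h)=\langle e^\phi g,h\rangle$. With $\delta_0:=\kappa/(4+12M)$, Lemma~\ref{lem:Sob} now gives
\[
\tfrac\kappa2\|v\|_{\En}^2\le\|e^\phi g\|_p\|h\|_{p'}\lesssim\|e^{\delta\rho_\Delta}g\|_p\|v\|_{\En}.
\]
The resulting bound on $\|v\|_{\En}$ is independent of $j$. Let $j\to\infty$, using monotone convergence and weak compactness in $\En$.
\end{proof}

\begin{cor}\label{cor:L1}
Fix $\delta\in(0,\delta_0]$. For every cube $\Delta=\Delta_\lambda(z)$, every $R\ge0$ and every $g\in\rL^2_\mu$,
\[
\|\one_{\Delta_R(z)^c}\D\cE_\lambda g\|_1\lesssim\frac{\lambda^{d/2}}{\lambda+R}\,\|e^{\delta\rho_\Delta}g\|_2.
\]
\end{cor}

\begin{proof}
Rescale to $\Delta=\Delta_1(0)$, so that $\rho_\Delta=|\cdot|$. Then apply Lemma~\ref{lem:tail} and Proposition~\ref{prop:Davies} with $p=2$.
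\end{proof}

\section{A decay property: Proof of (1) of Theorem~\ref{thm:main}}\label{s4}

All three parts of the theorem pass through the following property.

\begin{defn}
Let $p\in[1,2)$. We say that $\Dec p$ holds if there are an integer $m\ge1$ and $\delta\in(0,\delta_0]$ such that
\begin{equation}\label{eq:Dp}
\|e^{\delta\rho_\Delta}\cE_r^mb\|_2\lesssim r^{\gamma_{p,2}}\|b\|_p
\end{equation}
for all $r>0$, all cubes $\Delta$ of radius $r$, and all $b\in\rL^2_\mu$ that vanish outside $\Delta$.
\end{defn}

By Proposition~\ref{prop:Davies} with exponent $2$, the bound \eqref{eq:Dp} remains true when $m$ is increased.

\subsection{Relation with the critical exponent}

The next two lemmas show that $\Dec p$ holds for $p\in(p_-(\cH),2)$ and fails for $p\in(1,p_-(\cH))$. The passages between $\cE_\lambda$ and its powers are the standard ones, compare \cite[Lemmas~4.4 and~6.5]{AE23}. The reverse H\"older condition will come from conservation of mass, which replaces the Gaussian lower bound used in \cite{Baa26}.

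\begin{lem}\label{lem:from}
If $p\in(1,2)$ and $\Dec p$ holds, then $\omega\in RH_{p'/2}$ and $p_-(\cH)\le p$.
\end{lem}

\begin{proof}
We may assume $m\ge2$ in \eqref{eq:Dp}.

\step1{The weight.}
Let $\Delta$ have radius $r$, let $e^{\delta\rho_\Delta}g\in\rL^2_\mu$, and put $u:=\cE_rg$. By Proposition~\ref{prop:Davies}, $e^{\delta\rho_\Delta}u$ and $e^{\delta\rho_\Delta}\nabla_xu$ are in $\rL^2_\mu$. So $g$, $u$ and $\nabla_xu$ are $\mu$-integrable by \eqref{eq:exp}. Test the equation for $u$ with $\chi_j:=\chi(\cdot/j)$, where $\chi\in\Cc$ and $\chi(0)=1$:
\[
\langle u-g,\chi_j\rangle=r^2\langle u,\partial_t\chi_j\rangle-r^2\langle A_0\nabla_xu,\nabla_x\chi_j\rangle=O(1/j).
\]
Hence $\iint\cE_rg\dd\mu=\iint g\dd\mu$. For $b$ as in \eqref{eq:Dp}, we use this $m$ times and obtain
\[
\Bigl|\iint b\dd\mu\Bigr|=\Bigl|\iint\cE_r^mb\dd\mu\Bigr|\le\|e^{-\delta\rho_\Delta}\|_2\|e^{\delta\rho_\Delta}\cE_r^mb\|_2\lesssim r^{\gamma_{p,2}}\|\one_\Delta\|_2\|b\|_p.
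\]
The supremum of the left-hand side over such $b$ with $\|b\|_p\le1$ is $\|\one_\Delta\|_{p'}$. This proves \eqref{eq:RH}. In particular $\mu_{p'}$ is locally finite.

\step2{The resolvent.}
Let $f\in\rL^2_\mu\cap\rL^p_{\mu_p}$, and let $(\Delta^k)$ be the grid of radius $r$. By H\"older's inequality and \eqref{eq:Dp},
\[
\|\one_{\Delta^j}\cE_r^mf\|_p\lesssim r^{-\gamma_{p,2}}\sum_k\|\one_{\Delta^j}\cE_r^m(\one_{\Delta^k}f)\|_2\lesssim\sum_ke^{-\delta|j-k|}\|\one_{\Delta^k}f\|_p.
\]
Young's inequality on $\Z^{n+1}$ gives $\|\cE_r^mf\|_p\lesssim\|f\|_p$, uniformly in $r$. Next,
\[
\cE_\lambda f=(m-1)\int_0^1(1-\theta)^{m-2}\,\cE_{\lambda\sqrt\theta}^mf\dd\theta,
\]
as one sees by differentiating $(1-\theta)^{m-1}\cE_{\lambda\sqrt\theta}^{m-1}\cE_\lambda f$ with respect to $\theta$. Thus $\|\cE_\lambda f\|_p\lesssim\|f\|_p$, uniformly in $\lambda$, and $p_-(\cH)\le p$.
\end{proof}

\begin{lem}\label{lem:to}
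If $p_-(\cH)<p<2$, then $\Dec p$ holds.
\end{lem}

\begin{proof}
Choose $p_0\in(1,p)$ such that $\|\cE_rf\|_{p_0}\lesssim\|f\|_{p_0}$ for all $r>0$ and $f\in\rL^2_\mu$. Choose $\varrho\in(\max(p,2_\star),2)$ so close to $2$ that $\omega\in RH_{\varrho'/2}$. Proposition~\ref{prop:Davies} with $\delta=0$ gives $\|\cE_rf\|_2\lesssim r^{\gamma_{\varrho,2}}\|f\|_\varrho$. Define exponents $q_k$, $k\ge0$, by
\[
\frac1{q_k}=\frac1{p_0}-\sigma^k\Bigl(\frac1{p_0}-\frac12\Bigr),
\]
where $\sigma\in(0,1)$ is determined by $q_1=\varrho$. Then $q_0=2$ and $q_k\to p_0$. Riesz--Thorin interpolation between the two bounds above, with parameter $\sigma^k$, gives $\|\cE_rf\|_{q_k}\lesssim r^{\gamma_{q_{k+1},q_k}}\|f\|_{q_{k+1}}$. Fix $m$ with $q_m<p$. By composition,
\[
\|\cE_r^mf\|_2\lesssim r^{\gamma_{q_m,2}}\|f\|_{q_m}.
\]

Let $b\in\rL^2_\mu$ vanish outside a cube $\Delta$ of radius $r$, and put $F_j:=\{j\le\rho_\Delta<j+1\}$ for $j\ge0$. Applying Proposition~\ref{prop:Davies} $m$ times with exponent $2$, we get $\|\one_{F_j}\cE_r^mb\|_2\lesssim e^{-\delta_0j}\|b\|_2$. Interpolation with the previous display yields
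\[
\|\one_{F_j}\cE_r^mb\|_2\lesssim e^{-\theta\delta_0j}r^{\gamma_{p,2}}\|b\|_p,\qquad\text{where }\frac1p=\frac{1-\theta}{q_m}+\frac\theta2,\quad 0<\theta<1.
\]
Summing over $j$ gives \eqref{eq:Dp} with $\delta=\theta\delta_0/2$.
\end{proof}

\subsection{Proof of (1) of Theorem~\ref{thm:main}}

Suppose that $p\in(2_\star,2)$ and $\omega\in RH_{p'/2}$. Proposition~\ref{prop:Davies} gives $\Dec p$ with $m=1$, so $p_-(\cH)\le p$ by Lemma~\ref{lem:from}. We apply this three times.

Since $\omega\in RH_{1+\varepsilon}$, there is such a $p$ that depends only on $[\omega]_{A_2}$ and $n$. If $q\in(2_\star,2)$ and $\omega\in RH_{q'/2}$, Gehring's lemma provides such a $p$ with $p<q$. If $\omega\in RH_{1+2/n}$, every $p\in(2_\star,2)$ qualifies, and so $p_-(\cH)\le2_\star$.\qed

\section{The weak-type estimate: Proof of (2) of Theorem~\ref{thm:main}}\label{s5}

\subsection{The estimate on one cube}

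Suppose that $\Dec p$ holds for some $p\in[1,2)$, with parameters $m$ and $\delta$. Set
\[
N:=m+d,\qquad S_r:=1-(1-\cE_r^N)^N.
\]
Thus $S_r$ is a polynomial in $\cE_r$ that is divisible by $\cE_r^N$.

\begin{lem}\label{lem:cube}
Let $\Delta$ be a cube of radius $r$, and let $b\in\rL^2_\mu$ vanish outside $\Delta$, with $\|b\|_p\le r^{d/p}$. Then
\[
\|e^{\delta\rho_\Delta}S_rb\|_2\lesssim r^{d/2}\qquad\text{and}\qquad\|\one_{(3\Delta)^c}\cR(1-S_r)b\|_1\lesssim r^d.
\]
\end{lem}

\begin{proof}
For $\lambda>0$, let $\Delta'$ be the cube of radius $\max(\lambda,r)$ concentric with $\Delta$, so that $\rho_{\Delta'}\le\rho_\Delta$. By Proposition~\ref{prop:Davies}, both $\cE_\lambda$ and $\cE_r$ are uniformly bounded for the norm $\|e^{\delta\rho_{\Delta'}}\cdot\|_2$. Hence, for any fixed polynomial $\Pi$ in two variables, \eqref{eq:Dp} gives
\begin{equation}\label{eq:poly}
\|e^{\delta\rho_{\Delta'}}\Pi(\cE_\lambda,\cE_r)\cE_r^mb\|_2\lesssim r^{d/2}.
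\end{equation}
The case $\lambda=r$ contains the first claim. For the second, by \eqref{eq:Calderon} and Fatou's lemma, it suffices to prove
\begin{equation}\label{eq:goal}
\int_0^\infty\|\one_{(3\Delta)^c}\D\cE_\lambda^{N+1}(1-S_r)b\|_1\dd\lambda\lesssim r^d.
\end{equation}

\step1{The scales $\lambda\ge r$.}
The identity $\cE_\lambda(1-\cE_r)=(r/\lambda)^2(1-\cE_\lambda)\cE_r$ shows that
\[
\cE_\lambda^{N+1}(1-S_r)b=(r/\lambda)^{2N}\cE_\lambda g,\qquad g:=(1-\cE_\lambda)^N(1+\cE_r+\dots+\cE_r^{N-1})^N\cE_r^Nb.
\]
The function $g$ is covered by \eqref{eq:poly}. By Corollary~\ref{cor:L1} for the cube $\Delta'$ with $R=0$, the integrand in \eqref{eq:goal} is at most a constant times $(r/\lambda)^{2N}\lambda^{d/2-1}r^{d/2}$. Since $2N>d/2$, its integral over $(r,\infty)$ is $O(r^d)$.

\step2{The scales $\lambda<r$.}
We treat $S_rb$ and $b$ separately. As $N>m$, we can write $\cE_\lambda^{N+1}S_rb=\cE_rg$ with $g$ again covered by \eqref{eq:poly}. Corollary~\ref{cor:L1} for the cube $\Delta$ with $R=0$ gives
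\[
\|\D\cE_\lambda^{N+1}S_rb\|_1\lesssim r^{d-1}.
\]

Now split $b=\sum_kb_k$, where $b_k:=\one_{\Delta^k}b$ and $\Delta^k=\Delta_\lambda(z_k)$ runs through the cubes of the grid of radius $\lambda$ that meet $\Delta$. There are $O((r/\lambda)^d)$ of them, and $\Delta_r(z_k)\subset3\Delta$ for each. Apply Corollary~\ref{cor:L1} for $\Delta^k$ with $R=r$, then \eqref{eq:Dp} for $\Delta^k$ with $N$ in place of $m$, and then H\"older's inequality in $k$:
\begin{align*}
\|\one_{(3\Delta)^c}\D\cE_\lambda^{N+1}b\|_1&\lesssim\frac{\lambda^{d/2}}r\sum_k\|e^{\delta\rho_{\Delta^k}}\cE_\lambda^Nb_k\|_2\\
&\lesssim\frac{\lambda^{d/p'}}r\sum_k\|b_k\|_p\lesssim\frac{r^{d/p'}}r\|b\|_p\le r^{d-1}.
\end{align*}
So the integrand in \eqref{eq:goal} is $O(r^{d-1})$ on $(0,r)$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{The Calder\'on--Zygmund argument}

\begin{prop}\label{prop:weak}
Let $p\in[1,2)$ and assume $\Dec p$. For all $f\in\rL^2_\mu\cap\rL^p_{\mu_p}$ and $\alpha>0$,
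\[
\bigl|\{\omega^{1/2}|\cR f|>\alpha\}\bigr|\lesssim\alpha^{-p}\|f\|_p^p.
\]
\end{prop}

\begin{proof}
Let $\mathcal F$ be the family of maximal dyadic cubes $\Delta$ with $\|\one_\Delta f\|_p^p>\alpha^p|\Delta|$. For $\Delta\in\mathcal F$ of radius $r$, put $b_\Delta:=\one_\Delta f$ and $S_\Delta:=S_r$. Let $g:=f-\sum_{\mathcal F}b_\Delta$. The cubes are disjoint, and as usual
\[
\sum_{\Delta\in\mathcal F}|\Delta|\le\alpha^{-p}\|f\|_p^p,\qquad\|b_\Delta\|_p\lesssim\alpha|\Delta|^{1/p},\qquad\omega^{1/2}|g|\le\alpha\ \text{ a.e.}
\]
In particular $\|g\|_2^2\le\alpha^{2-p}\|f\|_p^p$, and Lemma~\ref{lem:cube} applies to a fixed multiple of $b_\Delta/\alpha$.

Let $\mathcal M$ be the uncentered maximal operator over cubes, with respect to Lebesgue measure. For $h\in\rL^2_\mu$, summing over the annuli $2^{j+1}\Delta\setminus2^j\Delta$ gives $\|e^{-\delta\rho_\Delta}h\|_2^2\lesssim|\Delta|\inf_\Delta\mathcal M(\omega|h|^2)$. By the first bound of Lemma~\ref{lem:cube},
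\[
|\langle S_\Delta b_\Delta,h\rangle|\lesssim\alpha|\Delta|^{1/2}\|e^{-\delta\rho_\Delta}h\|_2\lesssim\alpha\iint_\Delta\mathcal M(\omega|h|^2)^{1/2}\dd x\dd t.
\]
As $\mathcal M$ is of weak type $(1,1)$, Kolmogorov's inequality bounds the integral of $\mathcal M(\omega|h|^2)^{1/2}$ over any measurable set $\Omega$ by $C|\Omega|^{1/2}\|h\|_2$. Thus, for each finite family $\mathcal F'\subset\mathcal F$,
\[
\Bigl\|\sum_{\Delta\in\mathcal F'}S_\Delta b_\Delta\Bigr\|_2^2\lesssim\alpha^2\sum_{\Delta\in\mathcal F'}|\Delta|.
\]
It follows that $\sum_{\mathcal F}S_\Delta b_\Delta$ converges in $\rL^2_\mu$, as does $\sum_{\mathcal F}b_\Delta$. With $G:=g+\sum_{\mathcal F}S_\Delta b_\Delta$, we have
\[
f=G+\sum_{\Delta\in\mathcal F}(1-S_\Delta)b_\Delta\quad\text{in }\rL^2_\mu,\qquad\|G\|_2^2\lesssim\alpha^{2-p}\|f\|_p^p.
\]
Use Chebyshev's inequality in $\rL^2$ for $\cR G$, and in $\rL^1$ for the remaining sum outside $\bigcup_{\mathcal F}3\Delta$:
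\[
\bigl|\{\omega^{1/2}|\cR f|>\alpha\}\bigr|\le\frac4{\alpha^2}\|\cR G\|_2^2+\sum_{\Delta\in\mathcal F}|3\Delta|+\frac2\alpha\sum_{\Delta\in\mathcal F}\|\one_{(3\Delta)^c}\cR(1-S_\Delta)b_\Delta\|_1.
\]
The first term is $O(\alpha^{-p}\|f\|_p^p)$ by Theorem~\ref{thm:Kato}. By the second bound of Lemma~\ref{lem:cube}, each norm in the last sum is $O(\alpha|\Delta|)$. So the last two terms are $O(\sum_{\mathcal F}|\Delta|)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Point~\ref{P2} of Theorem~\ref{thm:main}]
The case $p=2$ is Theorem~\ref{thm:Kato}. If $p_-(\cH)<p<2$, pick $p_1\in(p_-(\cH),p)$. By Lemma~\ref{lem:to} and Proposition~\ref{prop:weak}, the operator $\omega^{1/2}\cR\,\omega^{-1/2}$ is of weak type $(p_1,p_1)$ for Lebesgue measure. It is also of strong type $(2,2)$. Marcinkiewicz interpolation gives $\|\cR f\|_p\lesssim\|f\|_p$ on the dense subspace $\rL^2_\mu\cap\rL^p_{\mu_p}$ of $\rL^p_{\mu_p}$.
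\end{proof}

\section{Real coefficients: Proof of (3) of Theorem~\ref{thm:main}}\label{s6}

Let $\mathrm H^1_\omega$ be the space of functions in $\rL^2_\omega:=\rL^2(\R^n,\omega\dd x)$ whose gradient is in $\rL^2_\omega$. Consider Lions' variational solution \cite{Lio61}, with form domain $\mathrm H^1_\omega$, of the Cauchy problem
\[
\partial_tu=\omega^{-1}\mathrm{div}_x(A\nabla_xu)\quad\text{for }t>s,\qquad u(s)=h\in\rL^2_\omega,
\]
and write $u(t)=\Gamma(t,s)h$. The operators $\Gamma(t,s)$ are contractions on $\rL^2_\omega$ and satisfy $\Gamma(t,\sigma)\Gamma(\sigma,s)=\Gamma(t,s)$ for $s\le\sigma\le t$. Variational solutions with a source term in $\rL^2_{\mathrm{loc}}(\R;\rL^2_\omega)$ are given by Duhamel's formula.

\begin{thm}[\cite{AN25}; see also \cite{Baa25}]\label{thm:Gauss}
Let $A$ be real. For $t>s$, the operator $\Gamma(t,s)$ has a kernel with respect to $\omega(y)\dd y$, and
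\[
|\Gamma(x,t;y,s)|\le\frac C{\omega(Q_{\sqrt{t-s}}(y))}\exp\Bigl(-c\,\frac{|x-y|^2}{t-s}\Bigr),
\]
where $C,c>0$ depend only on $n$, $M$, $\nu$ and $[\omega]_{A_2}$.
\end{thm}

The bound is often written with the geometric mean of the weights of the balls around $x$ and $y$ in the denominator. By \eqref{eq:doubling}, the two forms are equivalent up to a change of $C$ and $c$.

\begin{lem}\label{lem:real}
If $A$ is real, $p\in[1,2)$ and $\omega\in RH_{p'/2}$, then $\Dec p$ holds with $m=n+1$.
\end{lem}

\begin{proof}
Rescale to $\Delta=\Delta_1(0)$. If $f\in\rL^2_\mu$ and $u:=\cE_1f$, then $u\in\rL^2(\R;\mathrm H^1_\omega)$, and $e^tu$ is a variational solution with source $e^tf$ on every bounded time interval. Therefore, for $\sigma<t$,
\[
u(t)=e^{-(t-\sigma)}\Gamma(t,\sigma)u(\sigma)+\int_\sigma^te^{-(t-s)}\Gamma(t,s)f(s)\dd s.
\]
The first term tends to $0$ as $\sigma\to-\infty$ along a sequence on which $u(\sigma)$ is bounded in $\rL^2_\omega$. Iterating the resulting formula and using the composition law for $\Gamma$, we find
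\[
(\cE_1^{n+1}f)(t)=\int_{-\infty}^t\frac{(t-s)^n}{n!}\,e^{-(t-s)}\,\Gamma(t,s)f(s)\dd s.
\]

Let $(y,s)\in\Delta$ and $\tau:=t-s>0$. By \eqref{eq:doubling}, $\mu(\Delta)\le2\omega(Q_2(y))\lesssim(1+\tau^{-n})\,\omega(Q_{\sqrt\tau}(y))$. Since $\tau/2+c|x-y|^2/\tau\ge\sqrt{2c}\,|x-y|$, Theorem~\ref{thm:Gauss} gives
\[
\tau^ne^{-\tau}|\Gamma(x,t;y,s)|\lesssim\frac{1+\tau^n}{\mu(\Delta)}\,e^{-\tau/2-\sqrt{2c}\,|x-y|}\lesssim\frac{e^{-2\delta\rho_\Delta(x,t)}}{\mu(\Delta)}
\]
for some $\delta\in(0,\delta_0]$ that depends only on $c$ and $\delta_0$. If $b\in\rL^2_\mu$ vanishes outside $\Delta$, we conclude from \eqref{eq:exp} and \eqref{eq:RH} that
\[
\|e^{\delta\rho_\Delta}\cE_1^{n+1}b\|_2\lesssim\frac{\|e^{-\delta\rho_\Delta}\|_2}{\mu(\Delta)}\iint_\Delta|b|\dd\mu\lesssim\frac{\|\one_\Delta\|_{p'}}{\|\one_\Delta\|_2}\,\|b\|_p\lesssim\|b\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Point~\ref{P3} of Theorem~\ref{thm:main}]
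For $q=2$ both sides of \eqref{eq:equiv} are true, by Point~\ref{P1} and because every weight is in $RH_1$. Let $q\in(1,2)$.

\step1{Necessity of the reverse H\"older condition.}
If $p_-(\cH)<q$, then $\Dec q$ holds by Lemma~\ref{lem:to}, and $\omega\in RH_{q'/2}$ by Lemma~\ref{lem:from}. Neither lemma requires $A$ to be real, so this also proves the last sentence of the theorem.

\step2{Sufficiency.}
If $\omega\in RH_{q'/2}$, Gehring's lemma gives $p\in(1,q)$ with $\omega\in RH_{p'/2}$. Lemmas~\ref{lem:real} and~\ref{lem:from} yield $p_-(\cH)\le p<q$. This proves \eqref{eq:equiv}. Letting $q$ vary, we see that $p_-(\cH)=1$ if and only if $\omega\in RH_\star$.

\step3{The endpoint.}
If $\omega\in RH_\infty$, then $p_-(\cH)=1$ by Step~2, and $\Dec1$ holds by Lemma~\ref{lem:real}. Proposition~\ref{prop:weak} gives
\[
\|\omega^{1/2}\cR f\|_{\rL^{1,\infty}(\R^{n+1})}\lesssim\|f\|_{\rL^1_{\mu_1}},\qquad f\in\rL^2_\mu\cap\rL^1_{\mu_1}.
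\]
The extension to $\rL^1_{\mu_1}$ follows by density and the completeness of $\rL^{1,\infty}$.
\end{proof}

\section{Final comments}

\noindent\textit{\textbf{1- Auxiliary results that are bypassed.}}
The critical embedding ($p=2_\star$ in Lemma~\ref{lem:Sob}) and the $\rL^p$ off-diagonal estimates for $\lambda\D\cE_\lambda$ are established in \cite{Baa26} on the way to the main theorem. The argument above does not need them, and we do not reprove them.

\medskip
\noindent\textit{\textbf{2- Questions that remain.}}
Proposition~\ref{prop:weak} gives a weak-type bound at $p=p_-(\cH)$ whenever $\Dec p$ holds at that exponent. It says nothing about the endpoint otherwise. In particular, we do not settle the question in \cite[Section~8]{Baa26} on weak type $(1,1)$ for real $A$ and $\omega\in RH_\star\setminus RH_\infty$. Nor do we treat $p>2$.

\end{document}
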